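\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bV}{\mathbf{V}}

\begin{document}

\title[Self-dual and K\"ahler fillings of the CR sphere]
{Self-dual and K\"ahler fillings of the CR sphere:\\ an elementary proof}
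\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biquard proved that, near the standard CR structure of $S^3$, the conformal
infinities of self-dual Einstein metrics form a submanifold transverse to the
conformal infinities of K\"ahler-Einstein metrics. We give a short proof. It
uses no asymptotic expansion beyond the leading term and no normal form for CR
structures, and it produces both submanifolds by the same argument.
\end{abstract}

\maketitle

The Bergman metric $g_0$ of the ball $B^4\subset\bC^2$ is at once Einstein,
K\"ahler and self-dual, and its conformal infinity is the standard CR structure
$J_0$ of $S^3$. The first property survives a perturbation of $J_0$: each nearby
CR structure is filled by an Einstein metric close to $g_0$, unique up to
diffeomorphism \cite{Biq00}. The other two are in general lost. K\"ahler
fillings are provided by the metrics of Cheng and Yau \cite{CY80} on
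deformations of the ball, and self-dual ones by the $SU_2$-invariant metrics of
Hitchin \cite{Hit95}.

Biquard \cite{Biq05} showed that these two conditions are complementary. His
result is the complex counterpart of LeBrun's positive frequency conjecture
\cite{LeB91,Biq02}, and our purpose is to give it a simpler proof.

\begin{thm*}[Biquard]
Let $s=\ell+\delta$, where $\ell$ is a large integer and $0<\delta<1$. Let $\cC$
be the space of CR structures of Folland-Stein class $FS^s$ on the standard
contact distribution of $S^3$. Let $\cK\subset\cC$ consist of those with a
K\"ahler-Einstein filling, and $\cA\subset\cC$ of those with a self-dual
Einstein filling.

In a neighbourhood of $J_0$, the sets $\cK$ and $\cA$ are real analytic
submanifolds, they satisfy $T_{J_0}\cK+T_{J_0}\cA=T_{J_0}\cC$, and $\cK\cap\cA$
coincides with the orbit of $J_0$ under contactomorphisms.
\end{thm*}

As in \cite{Biq05}, fillings are understood to be close to $g_0$ (Definition
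\ref{def:filling}). We also recover Biquard's description of the tangent spaces
(Theorem \ref{thm:tangent}).

The original proof studies the coefficient of $e^{-4r}$ in the expansion at
infinity of the Weyl tensor $W^-$. It needs the fourth order expansion of
Biquard and Herzlich \cite{BH05} and a regularity theorem beyond the critical
weight. It then appeals to the theorem of Cheng and Lee \cite{CL90} on the
Cartan tensor, and to Bland's description \cite{Bla94} of embeddable CR
structures (see \cite{CE} for the $C^\infty$ version of the latter). Self-dual
fillings of a neighbourhood of the boundary have since been studied in
\cite{Biq07,Mar19}, but we know of no other proof of the theorem.

We keep Biquard's strategy: $W^-$ is a harmonic spinor, it can be compared with
the kernel of a fixed Dirac operator, and the resulting map is already a
submersion along K\"ahler deformations. None of the four results just listed is
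used, for the following reasons.

First, we never take the boundary value of $W^-$. We measure it in a space of
tensors decaying like $e^{-\delta r}$ only, and there the obvious approximate
filling is good enough. Boundary regularity is recorded by a multiplier on the
representations of $U_2$, which commutes with all our linear operators.

Second, each Laplacian to be inverted is bounded below by $4$, by the
Lichnerowicz formula. Agmon's conjugation \cite{Agm82} then gives all the
weighted estimates.

Third, harmonic spinors are counted by their first Taylor coefficient at the
origin, as in Penrose's theory of exact sets \cite[\S5.10]{PR84}. The count
shows that K\"ahler potentials produce all of them, so the Dirac equation need
not be solved. (A related description of harmonic forms is given in \cite{CHJ}.)

To treat $\cK$, we equip the filling with a harmonic almost complex structure
in the sense of Wood \cite{Woo95}, and observe that its covariant derivative is
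a harmonic spinor too. Matsumoto \cite{Mat} has already coupled Einstein fillings
with almost complex structures, using a different equation.

Section \ref{sec:1} contains the linear analysis on the complex hyperbolic
plane, Section \ref{sec:2} constructs the fillings, and Section \ref{sec:3}
proves the theorem. Standard curvature identities are taken from \cite{Bes87}.

\section{Dirac operators on $\bC H^2$}\label{sec:1}

\subsection{Harmonic decomposition}

Put $t=|z|^2$ and $\rho=1-t$. The metric $g_0=g_{i\bar j}dz^id\bar z^j$, with
$g_{i\bar j}=-\partial_i\partial_{\bar j}\log\rho$, has holomorphic sectional
curvature $-4$ and $\Ric=-6g_0$. We write $I_0$ for its complex structure and
$r$ for the distance to the origin, so that $\rho=\cosh^{-2}r$. Let
\[
N=z_1\partial_1+z_2\partial_2,\qquad Z=\bar z_2\partial_1-\bar z_1\partial_2 .
\]
The orthonormal frame
\[
e_0=\partial_r,\quad e_1=I_0e_0=\frac{2i(N-\bar N)}{\sinh 2r},\quad
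e_2=\frac{Z+\bar Z}{\sinh r},\quad e_3=I_0e_2
\]
is $SU_2$-invariant and parallel along rays.

For integers $p,q$ with $p+q\ge0$, the irreducible representation of $U_2$ of
\emph{type} $(p,q)$ is the one of dimension $p+q+1$ and central weight $p-q$.
The space $\cH_{p,q}$ of harmonic polynomials of bidegree $(p,q)$ has this type,
and $L^2(S^3)=\bigoplus_{p,q\ge0}\cH_{p,q}$. The field $\bar Z$ maps $\cH_{p,q}$
onto $\cH_{p+1,q-1}$, with
\begin{equation}\label{eq:Z}
\|\bar Zv\|^2=(p+1)q\,\|v\|^2 .
\end{equation}
A norm without subscript is always that of $L^2(S^3)$.

On any representation of $U_2$, let $\Lambda$ be the operator which multiplies
the component of type $(p,q)$ by
\[
\lambda=\lambda_{p,q}=\sqrt{(1+|p|)(1+|q|)}.
\]
It commutes with every equivariant linear map. A bounded shift of $(p,q)$
changes $\lambda$ by a bounded factor.

\subsection{Function spaces}

The sub-Laplacian acts on $\cH_{p,q}$ by $2pq+p+q$. Hence $\|\Lambda^av\|$ is a
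norm for the Folland-Stein space $FS^a$ \cite{FS74}, which for integer $a$
consists of the functions with $a$ horizontal derivatives in $L^2$. We take
$\ell$ so large that $FS^\ell$ and $FS^s$ are algebras contained in
$C^{20}(S^3)$. Contactomorphisms are taken of class $FS^\ell$.

Let $H^k_\delta$ be the space of tensor fields $w$ on $B^4$ such that
$e^{(\delta-2)r}\nabla^jw\in L^2(g_0)$ for $j\le k$, and put
\[
Y^k=\{w:\ \Lambda^\ell w\in H^k_\delta\}.
\]
Denote by $\|w(r)\|_\ell$ the $FS^\ell$ norm of the components of $w$ in the
frame $(e_i)$, on the sphere of radius $r$. The components of a tensor of type
$(p,q)$ lie in spaces $\cH_{p+j,q-j}$ with $j$ bounded. Therefore
$\|w(r)\|_\ell\simeq\|(\Lambda^\ell w)(r)\|$, and
\begin{equation}\label{eq:norm}
\|w\|_{Y^k}^2\simeq\sum_{j\le k}\int_0^\infty
\|\nabla^jw(r)\|_\ell^2\;e^{2\delta r}\tanh^3r\,dr .
\end{equation}
The Sobolev inequality applied to $\Lambda^\ell w$, in the variable $r$ for
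$r\ge1$ and in four variables for $r\le1$, gives
\begin{equation}\label{eq:sup}
\|w(r)\|_\ell\le Ce^{-\delta r}\|w\|_{Y^3}.
\end{equation}
It follows that the tensor product is bounded from $Y^6\times Y^6$ to $Y^6$.
Indeed, in each term of the Leibniz formula one factor carries at most three
derivatives, and we estimate it by \eqref{eq:sup}.

\begin{lem}\label{lem:agmon}
Let $P=\nabla^*\nabla+c$ act on a parallel subbundle of a tensor bundle, with $c$
constant. Suppose that $P\ge4$ on compactly supported sections. Then, for
$0<\delta<1$ and $k\ge0$, the operator $P$ is an isomorphism
$H^{k+2}_\delta\to H^k_\delta$ and $Y^{k+2}\to Y^k$, and it is injective on
$H^0_\delta$.
\end{lem}

\begin{proof}
Put $\beta=2-\delta$. In $L^2(g_0)$ we have
\[
\re\langle e^{-\beta r}Pe^{\beta r}w,w\rangle
=\langle Pw,w\rangle-\beta^2\langle w,w\rangle
\ge(1-\beta^2/4)\langle Pw,w\rangle .
\]
So the Lax-Milgram lemma applies to $e^{-\beta r}Pe^{\beta r}$. Together with
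elliptic estimates on unit balls, it gives the assertions about $H^k_\delta$.
Finally $P$ commutes with $\Lambda$.
\end{proof}

\subsection{Two Dirac operators}

Let $K$ be the canonical bundle, and let $S^+=K^{1/2}\oplus K^{-1/2}$ and $S^-$
be the spinor bundles. Write $S^\pm_n$ for their symmetric powers and put
$\cS_{m,n}=K^{m/2}\otimes S_n^-$. This is a tensor bundle when $m+n$ is even;
for instance $\Omega^{1,0}=\cS_{1,1}$. The square of the Dirac operator twisted
by $\cS_{m,n}$ is
\begin{equation}\label{eq:lich}
\begin{array}{lcl}
\nabla^*\nabla-6\mp6m&\text{ on }&\cS_{m\pm1,n}\subset S^+\otimes\cS_{m,n},\\
\nabla^*\nabla-6-2n&\text{ on }&\cS_{m,n+1}\subset S^-\otimes\cS_{m,n},\\
\nabla^*\nabla-6+2(n+2)&\text{ on }&\cS_{m,n-1}\subset S^-\otimes\cS_{m,n}.
\end{array}
\end{equation}
This is the Lichnerowicz formula. The curvature of $K$ is self-dual and that of
$S^-$ is anti-self-dual. The twisting term is thus proportional to $\mp m$ in the
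first line and, by the Casimir formula, to $-n$ and $n+2$ in the others. The two
constants of proportionality are fixed by the fact that on functions the square
is $\nabla^*\nabla$.

The operators \eqref{eq:lich} are nonnegative, so on $\cS_{m,n}$
\begin{equation}\label{eq:gap}
\nabla^*\nabla\ge6|m|,\qquad\text{and}\qquad
\nabla^*\nabla\ge2n+4\quad\text{if }n\ge1 .
\end{equation}
We need the twists by $\cS_{0,3}$ and by $\cS_{2,1}$:
\[
D_W:\cS_{0,4}\oplus\cS_{0,2}\to\cS_{1,3}\oplus\cS_{-1,3},\qquad
D_\tau:\cS_{3,1}\oplus\cS_{1,1}\to\cS_{2,2}\oplus\cS_{2,0}.
\]
The operator $D_W$ is real, and the real part of $\cS_{0,4}$ is the bundle of
anti-self-dual Weyl tensors. The operator $D_\tau$ is $\sqrt2\,d^-\oplus d^*$ on
$K$-valued $1$-forms. On $\cS_{3,1}=\Omega^{1,0}\otimes K$ it is a multiple of
$\bar\partial$.

\begin{lem}\label{lem:proj}
Let $D$ be $D_W$ or $D_\tau$, and let $\ker D$ be its kernel in $Y^1$. There is a
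bounded projection $\Pi:Y^1\to\ker D$ such that
\[
\|\psi-\Pi\psi\|_{Y^1}\le C\|D\psi\|_{Y^0}.
\]
The elements of $\ker D_W$ are sections of $\cS_{0,4}$, and those of
$\ker D_\tau$ are holomorphic sections of $\Omega^{1,0}\otimes K$.
\end{lem}

\begin{proof}
By \eqref{eq:lich}, $DD^*$ equals $\nabla^*\nabla-6$ on $\cS_{\pm1,3}$,
$\nabla^*\nabla-8$ on $\cS_{2,2}$, and $\nabla^*\nabla$ on $\cS_{2,0}$. By
\eqref{eq:gap} it is at least $4$ in each case, so Lemma \ref{lem:agmon} allows
us to put $\Pi=1-D^*(DD^*)^{-1}D$. The operator $D^*D$ is diagonal, and equals
$\nabla^*\nabla+4$ on $\cS_{0,2}$ and $\nabla^*\nabla+6$ on $\cS_{1,1}$. These
components of an element of $\ker D$ therefore vanish.
\end{proof}

\subsection{Harmonic spinors}

\begin{lem}\label{lem:count}
The type $(p,q)$ occurs at most once among the complex solutions of $D_W\psi=0$
in $\cS_{0,4}$, and only if $p,q\ge2$.
\end{lem}

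\begin{proof}
A nonzero solution is real analytic, so it has a first nonzero Taylor
coefficient at the origin, say of degree $n$. This is an element of
$S_4^-\otimes\operatorname{Sym}^n(S^-\otimes S^+)$ which solves the Euclidean
Dirac equation. That equation says that it is symmetric in its $n+4$ indices in
$S^-$. It is then also symmetric in its $n$ indices in $S^+$.

Filtering the solutions by their order of vanishing, we see that multiplicities
are bounded by those of $\bigoplus_nS^-_{n+4}\otimes S^+_n$. The $n$-th summand
contains once each type with $p+q=n+4$ and $|p-q|\le n$, and no other.
\end{proof}

\section{ACH metrics}\label{sec:2}

\subsection{The extension operator}

We identify a complex function $\phi$ with the real endomorphism which kills
$e_0,e_1$ and sends $\bar Z$ to $\phi Z$. It is symmetric and trace-free. For
$\phi\in\cH_{p,q}$, it is the sum of a tensor of type $(p-2,q+2)$ and of its
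conjugate. We use the chart
\[
FS^s\ni\phi\longmapsto J_\phi=e^{-\phi}J_0e^{\phi}\in\cC .
\]

As in \cite{Biq05}, we extend $\phi$ to the ball by damping each frequency at its
own scale. Let $\chi$ be a smooth function equal to $0$ on $(-\infty,1]$ and to
$1$ on $[2,\infty)$. For $\phi=\sum\phi_{p,q}$ and $x\in S^3$, put
\[
E\phi(r,x)=\sum\chi(r-\log\lambda_{p,q})\,\phi_{p,q}(x).
\]

\begin{lem}\label{lem:ext}
Let $y=e_{i_1}\cdots e_{i_j}E\phi$. Then
$\sup_r\|y(r)\|_\ell\le C_j\|\phi\|_{FS^s}$. If $j\ge1$, then also
$\|y\|_{Y^0}\le C_j\|\phi\|_{FS^s}$.
\end{lem}

\begin{proof}
The case $j=0$ is clear. For $j\ge1$, express the $e_i$ by means of
$\partial_r$, $Z$, $\bar Z$ and $N-\bar N$. A word in these fields keeps the
spaces $\cH_{p,q}$ orthogonal, so we may suppose $\phi\in\cH_{p,q}$. There $Z$
and $\bar Z$ have norm at most $\lambda$, and $N-\bar N$ at most $\lambda^2$.
Since $\lambda e^{-r}\le1$ on the support of $E\phi$, and
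$\lambda e^{-r}\simeq1$ where $\chi$ varies, we get
$\|y(r)\|\le C\lambda e^{-r}\|\phi\|$. We conclude with
$\int_{\log\lambda}^\infty\lambda^2e^{-2r}e^{2\delta r}dr
=\lambda^{2\delta}/(2-2\delta)$.
\end{proof}

\subsection{Almost Hermitian structures}

Let $h$ be a symmetric endomorphism of $TB^4$. Let $\xi$ be a skew endomorphism
anticommuting with $I_0$; these form a bundle isomorphic to $K$. To $u=(h,\xi)$
we associate
\[
a=e^\xi e^h,\qquad g=g_h=g_0(a\,\cdot,a\,\cdot),\qquad I=a^{-1}I_0a,\qquad
\omega=g(I\cdot,\cdot).
\]
The metric depends on $h$ only. We use $a$ to identify the tensor bundles of
$(g,I)$ with those of $(g_0,I_0)$. The metric $g_{E\phi}$ is asymptotically
complex hyperbolic (ACH) with conformal infinity $J_\phi$.

\begin{defn}\label{def:filling}
A \emph{filling} of $J_\phi$ is a metric $g_h$ such that
$|\nabla^j(h-E\phi)|\le\varepsilon_0e^{-\delta r}$ for $j\le5$, where
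$\varepsilon_0$ is a fixed small constant.
\end{defn}

The brackets of the frame $(e_i)$ have radial coefficients. Up to terms which
are $O(e^{-2r})$ with all derivatives, the only nonzero ones are
\[
[e_0,e_1]=[e_2,e_3]=-2e_1,\qquad[e_0,e_2]=-e_2,\qquad[e_0,e_3]=-e_3 .
\]
These relations define a solvable group, which is $\bC H^2$ in horospherical
coordinates. On this group, a constant $\phi\in\bC$ defines a left invariant
tensor $u=(\phi,0)$. Let $m(\phi)$ be the components of its jet
$j^2u=(u,\nabla u,\nabla^2u)$. They are real linear in $\phi$, and we call them a
\emph{model jet}.

Since $e^\phi$ has determinant $1$ on the plane $(e_2,e_3)$, it is an
automorphism of the Lie algebra. So \emph{the structure $(g,I)$ defined by a
model jet is again complex hyperbolic}. Moreover the vector field
\[
Bh=-\dv h+\tfrac12\nabla\tr h,
\]
computed with $g_0$, vanishes for $h=\phi$ constant. Indeed the quarter turn of
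the plane $(e_2,e_3)$ is an isometric automorphism which changes the sign of $h$,
and it does not have the eigenvalue $-1$.

Call \emph{natural} a tensor $T(j^2u)$, where $T$ is a $U_2$-equivariant
function, analytic near $0$. The curvature of $g$ and the first two covariant
derivatives of $\omega$ are natural.

\begin{lem}\label{lem:natural}
Let $T$ be natural and vanish on model jets, and let $u=(E\phi+w,\xi)$. Then
$(\phi,w,\xi)\mapsto T(j^2u)$ is analytic from a neighbourhood of $0$ in
$FS^s\times Y^8\times Y^8$ to $Y^6$.
\end{lem}

\begin{proof}
The connection coefficients of the frame $(e_i)$ differ from those of the group
by $O(e^{-2r})$. Lemma \ref{lem:ext} therefore gives
\begin{equation}\label{eq:jet}
j^2u=m(E\phi)+y,
\end{equation}
where $y\in Y^6$ is a bounded linear function of $(\phi,w,\xi)$. At each point
$T(m(E\phi))=0$, so every term of the power series of $T(m(E\phi)+y)$ contains a
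factor $y$. Multiplication by $y$ is bounded on $Y^6$, and so is multiplication
by $m(E\phi)$, by Lemma \ref{lem:ext} and \eqref{eq:norm}. Hence the series
converges in $Y^6$ for small data.
\end{proof}

\subsection{Einstein metrics}

We solve the Einstein equation in a gauge, following \cite{GL91,Biq00}, and we
require $\omega$ to be a harmonic section of constant length of the bundle
$\Omega^+$ of self-dual forms:
\begin{equation}\label{eq:system}
\Ric^g+6g+\cL_{Bh}\,g=0,\qquad(\nabla^*\nabla\omega)^\perp=0 .
\end{equation}
In the second equation the connection is that of $g$, and $\perp$ is the
projection onto $\omega^\perp\subset\Omega^+$. We put
\[
W=W^-(g),\qquad\tau=\nabla^g\omega .
\]

\begin{lem}\label{lem:fill}
For small $\phi\in FS^s$, the system \eqref{eq:system} has a unique solution
$u=(E\phi+w,\xi)$ with $w,\xi$ small in $Y^8$. It is analytic and
$U_2$-equivariant in $\phi$, and so are $W,\tau\in Y^6$. The metric $g$ is an
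Einstein filling of $J_\phi$, and it is K\"ahler if and only if $\tau=0$.
\end{lem}

\begin{proof}
Lemma \ref{lem:natural} applies to \eqref{eq:system}, to $W$ and to $\tau$. The
linearisation of \eqref{eq:system} at $u=0$ is triangular. Its diagonal entries
are $L=\nabla^*\nabla-2\mathring R$ on $h$ and, up to a parallel isomorphism,
$\nabla^*\nabla$ on $K$. The curvature operator $\mathring R$ equals $-6$ on
multiples of $g_0$, $-2$ on trace-free Hermitian tensors, and $4$ on
$\operatorname{Sym}^2\Omega^{1,0}=\cS_{2,2}$ and its conjugate. By
\eqref{eq:gap}, both entries are at least $4$. Lemma \ref{lem:agmon} and the
implicit function theorem give the solution. It is smooth by elliptic
regularity, and $g$ is a filling by \eqref{eq:sup}.

The Bianchi identity gives $(\nabla^*\nabla-\Ric^g)Bh=0$. Since $\Ric^g<0$ and
$Bh$ tends to $0$ at infinity, the maximum principle gives $Bh=0$. So $g$ is
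Einstein.

If $\tau=0$, then $g$ is K\"ahler. Conversely, let $\omega'$ be a K\"ahler form
for $g$. It is an eigenvector of the Weyl tensor with eigenvalue $-4$. As $W^-$
is small, $\omega'$ is self-dual, and the other two eigenvalues of $W^+$ equal
$2$. By Lemma \ref{lem:natural}, $W^+\omega+4\omega$ is small and tends to $0$
at infinity. So the same holds for $\omega-\omega'$, once the sign of $\omega'$
is suitably chosen. Thus the function $k=\langle\omega,\omega'\rangle$ satisfies
$0<k\le2$ and tends to $2$. By \eqref{eq:system} it is superharmonic:
$\nabla^*\nabla k=\frac12|\tau|^2k$. Hence $k=2$ and $\omega=\omega'$.
\end{proof}

The next lemma is the local uniqueness theorem of \cite{Biq00}. We recall the
argument.

\begin{lem}\label{lem:unique}
For small $\phi$, every Einstein filling $g'$ of $J_\phi$ is isometric to the
metric $g_h$ of Lemma \ref{lem:fill}, by a diffeomorphism close to the identity.
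\end{lem}

\begin{proof}
Write $(\exp X)^*g'=g_{h'}$ and regard $Bh'=0$ as an equation for the vector
field $X$. The error at $X=0$ is small in the weighted H\"older space
$\rho^{\delta/2}C^{1,\alpha}$. The linearisation is close to
$\frac12(\nabla^*\nabla+6)$. This is an isomorphism
$\rho^{\delta/2}C^{3,\alpha}\to\rho^{\delta/2}C^{1,\alpha}$ by the maximum
principle and Schauder estimates, since $\rho^{\delta/2}$ is superharmonic. So
there is a small solution $X$.

Now $h$ and $h'$ both solve the first equation of \eqref{eq:system}. Subtracting,
we get $|L(h'-h)|\le\varepsilon|j^2(h'-h)|$ with $\varepsilon$ small. As
$h'-h\in H^2_{\delta/2}$, Lemma \ref{lem:agmon} forces $h'=h$.
\end{proof}

\section{Self-dual metrics and K\"ahler metrics}\label{sec:3}

\subsection{Outline of the proof}

By the last two lemmas, near $J_0$ we have $\cA=\{W=0\}$ and $\cK=\{\tau=0\}$.

Both tensors are harmonic spinors. For $W$, this is the second Bianchi identity
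of the Einstein metric $g$. The tensor $\tau$ is a $1$-form with values in
$\omega^\perp\simeq K$, a bundle to which we give the projected connection. The
second equation of \eqref{eq:system} reads $d^*\tau=0$. Moreover $d\tau$ is the
curvature of $\Omega^+$ applied to $\omega$. This curvature is self-dual because
$g$ is Einstein, so $d^-\tau=0$.

Let $(\psi,D)$ be either $(W,D_W)$ or $(\tau,D_\tau)$; in the first case we
restrict to real sections. We have just seen that $D_u\psi=0$, where $D_u$ is a
first order operator whose coefficients are analytic in $(u,\nabla u)$, and
$D_0=D$. By Lemma \ref{lem:ext} and \eqref{eq:sup}, the coefficients of $D_u-D$
are $O(\|\phi\|_{FS^s})$ in $FS^\ell$, uniformly in $r$. Lemma \ref{lem:proj}
now gives
\[
\|\psi-\Pi\psi\|_{Y^1}\le C\|(D-D_u)\psi\|_{Y^0}
\le C'\|\phi\|_{FS^s}\|\psi\|_{Y^1}.
\]
This has two consequences. For small $\phi$, the equation $\psi=0$ is equivalent
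to $\Pi\psi=0$. And the differential $\dot\psi$ of $\psi$ at $\phi=0$ equals that
of the analytic map $\phi\mapsto\Pi\psi\in\ker D$.

To describe $\dot\tau$ and $\dot W$, we introduce three real subspaces of $FS^s$:
\begin{align*}
\bN&=FS^s\cap\textstyle\bigoplus_{p\le1}\cH_{p,q},\\
\bG&=\{\bar Z^2v:\ v\in FS^{s+2},\ v\text{ imaginary}\},\\
\bV&=\{\bar Z^2v:\ v\in FS^{s+2}\cap\textstyle\bigoplus_{p,q\ge2}\cH_{p,q},\
v\text{ real}\}.
\end{align*}
By \eqref{eq:Z}, $\bar Z^2$ kills the $\cH_{p,q}$ with $q\le1$, and maps
$FS^{s+2}\cap\bigoplus_{q\ge2}\cH_{p,q}$ isomorphically onto
$FS^s\cap\bigoplus_{p\ge2}\cH_{p,q}$. If $v$ has only components with $p\le1$,
then $\bar Z^2v=\bar Z^2(v-\bar v)\in\bG$. Splitting the components with
$p,q\ge2$ into real and imaginary parts, we obtain
\begin{equation}\label{eq:split}
\bG\oplus\bV=FS^s\cap\textstyle\bigoplus_{p\ge2}\cH_{p,q},\qquad
FS^s=\bN\oplus\bG\oplus\bV .
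\end{equation}

\begin{lem}\label{lem:main}
1) The map $\dot\tau$ vanishes on $\bG\oplus\bV$, and is an isomorphism from
$\bN$ onto $\ker D_\tau$.

2) The map $\dot W$ vanishes on $\bG\oplus\bN$, and is an isomorphism from $\bV$
onto $\ker D_W$.
\end{lem}

The lemma is proved in the next two subsections. It shows that $\Pi\tau$ and
$\Pi W$ are submersions at $0$. Their zero sets $\cK$ and $\cA$ are therefore
analytic submanifolds, with tangent spaces $\bG\oplus\bV$ and $\bG\oplus\bN$, and
they are transverse by \eqref{eq:split}. The intersection is determined in
Section \ref{sec:inter}.

\subsection{Computation of the Nijenhuis tensor}

We prove the first part of Lemma \ref{lem:main}. Let
$\sigma=\sigma_idz^i\otimes(dz^1\wedge dz^2)$, where the $\sigma_i$ are
homogeneous holomorphic polynomials of degree $n$. By Lemma \ref{lem:proj} and
the decomposition under the centre of $U_2$, such sections span a dense subspace
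of $\ker D_\tau$. Put
\[
\sigma_Z=\sigma_1\bar z_2-\sigma_2\bar z_1,\qquad
\sigma_N=\sigma_1z_1+\sigma_2z_2=-\bar Z\sigma_Z .
\]
On $S^3$ we have $\sigma_Z\in\cH_{n,1}\oplus\cH_{n-1,0}$. The map
$\sigma\mapsto\sigma_Z$ is injective, since $\sigma_Z$ determines $\sigma_N$. It
is onto this space, since both dimensions are $2n+2$. By \eqref{eq:Z},
$\|\sigma_N\|^2\le(n+1)\|\sigma_Z\|^2$.

The measure $|\sigma|^2\mathrm{vol}^{g_0}$ is a constant multiple of
$t^{-1}(\rho|\sigma_Z|^2+\rho^2|\sigma_N|^2)$ times Lebesgue measure. In
particular $|\sigma|=O(e^{-4r})$, and
\begin{equation}\label{eq:sigma}
\begin{aligned}
\|e^{(2-\delta)r}\sigma\|_{L^2(g_0)}^2
&\le C\int_0^1t^{n+1}\big(\rho^{\delta-1}\|\sigma_Z\|^2
+\rho^{\delta}\|\sigma_N\|^2\big)dt\\
&\le C'(n+1)^{-\delta}\|\sigma_Z\|^2 .
\end{aligned}
\end{equation}

For any almost Hermitian surface, the component of $\nabla\omega$ in
$\Omega^{1,0}\otimes K$ is, up to a nonzero constant, the conjugate of the
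Nijenhuis tensor. The linearised Nijenhuis tensor is a multiple of
$\bar\partial\mu$, where $\mu\in\Omega^{0,1}\otimes T^{1,0}$ is the antilinear
part of $\dot h+\dot\xi$. Let $\phi\in\cH_{p,q}$. By \eqref{eq:sup}, we have
$\mu=\phi\,\bar\theta\otimes Z+O(e^{-\delta r})$, where $\bar\theta$ is the form
dual to $\bar Z$. Since $\sigma$ is holomorphic, Stokes' formula gives
\begin{equation}\label{eq:stokes}
\langle\sigma,\dot\tau(\phi)\rangle_{L^2(g_0)}
=c\int_{B^4}d\big(\sigma_i\mu^i\wedge dz^1\wedge dz^2\big)
=c'\int_{S^3}\phi\,\sigma_Z,
\end{equation}
with universal nonzero constants $c,c'$.

If $p\ge2$, the last integral vanishes for all $\sigma$. By equivariance
$\dot\tau(\phi)$ is itself a polynomial section, so $\dot\tau(\phi)=0$.

If $p\le1$, choose $\sigma$ with $\sigma_Z=\bar\phi$. Then
$n+1\simeq\lambda^2$, and \eqref{eq:sigma}, \eqref{eq:stokes} and the
Cauchy-Schwarz inequality give
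\[
\|\dot\tau(\phi)\|_{H^0_\delta}\ge c\lambda^\delta\|\phi\| .
\]
By \eqref{eq:stokes}, $\dot\tau$ is antilinear and $\dot\tau(\phi)$ has type
$(q+2,p-2)$. Distinct types are orthogonal, so
$\|\dot\tau(\phi)\|_{Y^0}\ge c\|\phi\|_{FS^s}$ on all of $\bN$. Thus
$\dot\tau|_{\bN}$ is injective with closed range. It maps
$\cH_{1,n}\oplus\cH_{0,n-1}$ into the sections of degree $n$, and onto them by
dimension. So it is surjective.\qed

\subsection{Computation of the Weyl tensor}

We prove the second part of Lemma \ref{lem:main}. If $\phi\in\cH_{p,q}$ with
$p\le3$, then $\dot W(\phi)=0$, because Lemma \ref{lem:count} excludes the type
$(p-2,q+2)$ and its conjugate. It remains to treat $\phi=\bar Z^2v$, where $v$
is a finite sum of elements of spaces $\cH_{p,q}$ with $p,q\ge2$.

\subsubsection{The potential}

The linearised K\"ahler-Einstein equation for a potential $U/\rho$ is
$(\nabla^*\nabla+12)(U/\rho)=0$. On functions
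$\nabla^*\nabla=-4\rho(\sum\partial_i\partial_{\bar i}-N\bar N)$, so this reads
\[
\textstyle\sum\partial_i\partial_{\bar i}U=(N-1)(\bar N-1)U .
\]
We separate variables, as in \cite{Fol75}. For $v\in\cH_{p,q}$, the function
$U=b(t)v$ with $b=\sum b_nt^n$ is a solution if
\[
(n+1)(n+p+q+2)\,b_{n+1}=(n+p-1)(n+q-1)\,b_n .
\]
So $b$ is a multiple of ${}_2F_1(p-1,q-1;p+q+2;t)$, which we normalise by
$b(1)=1$. Its coefficients are positive and $O(n^{-5})$. Hence $U$ is $C^3$ on
the closed ball and equals $v$ on $S^3$. Apply Gauss's formula
\cite[14.11]{WW27}
\[
{}_2F_1(\alpha,\beta;\gamma;1)=
\frac{\Gamma(\gamma)\Gamma(\gamma-\alpha-\beta)}
{\Gamma(\gamma-\alpha)\Gamma(\gamma-\beta)}\qquad(\gamma>\alpha+\beta)
\]
to $b$ and its derivatives. This gives
\begin{equation}\label{eq:gauss}
b''(1)=\tfrac16\,p(p-1)q(q-1)\simeq\lambda^4,\qquad b'''(1)=\lambda^2b''(1).
\end{equation}
We extend $v\mapsto U$ by linearity; it commutes with conjugation.

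\subsubsection{The linearised filling}

Let $h_v$ be the real symmetric endomorphism, anticommuting with $I_0$, obtained
by raising an index in
\begin{equation}\label{eq:hess}
\nabla_{\bar j}\nabla_{\bar l}(U/\rho)=\rho^{-1}U_{\bar j\bar l}.
\end{equation}
This identity holds for any function $U$; subscripts on functions denote
partial derivatives. On our Einstein manifold
$L\circ\Hess=\Hess\circ(\nabla^*\nabla+12)$, and $L$ preserves bidegrees. Hence
$Lh_v=0$.

Near infinity, $\rho N$ and $\sqrt\rho\,Z$ have lengths $\simeq1$, so
\eqref{eq:hess} shows that $h_v-E\phi=O(e^{-r})$, which lies in $H^0_\delta$.
The derivative $\dot h$ of the filling also satisfies $L\dot h=0$ and
$\dot h-E\phi\in H^0_\delta$. By Lemma \ref{lem:agmon}, $\dot h=h_v$.

Since $W^-(g_0)=0$, the linearisation of $W^-$ vanishes on Lie derivatives of
$g_0$. If $v$ is imaginary, $h_v$ is a multiple of the Lie derivative along
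$I_0\nabla(iU/\rho)$, so $\dot W(\phi)=0$. This completes the proof that $\dot W$
vanishes on $\bG\oplus\bN$.

If $v$ is real, the Hessian of $U/\rho$ is a Lie derivative. Modulo this Hessian,
$h_v$ is a nonzero multiple of the variation of the K\"ahler metrics with
potentials $\Phi=-\log(\rho+\varepsilon U)$. We compute their curvature on compact
sets (compare \cite{Kle78}). Put
\[
A_{ik}=\Phi_{ik}-\Phi_i\Phi_k=-\varepsilon\rho^{-1}U_{ik}+O(\varepsilon^2).
\]
Then
$\Gamma_{ik}^m=\delta_i^m\Phi_k+\delta_k^m\Phi_i
+g^{m\bar n}\partial_{\bar n}A_{ik}$, and with the help of \eqref{eq:hess}
\[
R_{i\bar jk\bar l}=-g_{m\bar l}\partial_{\bar j}\Gamma_{ik}^m
=-(g_{i\bar j}g_{k\bar l}+g_{i\bar l}g_{k\bar j})
+\varepsilon\rho^{-1}U_{i\bar jk\bar l}+O(\varepsilon^2).
\]
On a K\"ahler surface, $W^-$ is the totally trace-free part of
$R_{i\bar jk\bar l}$. So, for real $v$, the tensor $\dot W(\bar Z^2v)$ is a fixed
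nonzero multiple of
\[
\cB v=\text{the trace-free part of }\rho^{-1}U_{i\bar jk\bar l}.
\]

\subsubsection{A lower bound}

The map $\cB$ is complex linear and equivariant. Let $v\in\cH_{p,q}$. Evaluate
$\cB v$ on $\rho t^{-1/2}N$ in both unbarred indices, and on
$\rho^{1/2}t^{-1/2}\bar Z$ in both barred indices. These vectors have constant
length, and the trace terms do not contribute because $g_0(N,\bar Z)=0$. Since
$\bar Zt=0$, the result is
\[
\rho^2t^{-2}\bar Z^2N(N-1)U
=\rho^2\Big(\sum_n(n+p)(n+p-1)b_nt^{n-2}\Big)\bar Z^2v .
\]
The sum is at least $b''(t)$, because the $b_n$ are positive.

Consider the shell $\frac14\le\lambda^2\rho\le\frac12$. It has width $\simeq1$ in
$r$, and $e^r\simeq\lambda$ on it. There \eqref{eq:gauss} gives
\[
b''(t)\ge b''(1)-\rho\,b'''(1)\ge\tfrac12b''(1)\ge c\rho^{-2}.
\]
Also $|z|^{p+q}\ge\frac12$ on the shell, since $p+q\le\lambda^2$. Integrating
over the shell, we get
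\[
\|\cB v\|_{H^0_\delta}\ge c\lambda^\delta\|\bar Z^2v\| .
\]
By orthogonality of distinct types,
$\|\dot W(\phi)\|_{Y^0}\ge c\|\phi\|_{FS^s}$ on $\bV$. So $\dot W|_{\bV}$ is
injective with closed range. The complexified range contains a copy of every
type with $p,q\ge2$. By Lemma \ref{lem:count}, the range is all of
$\ker D_W$.\qed

\subsection{The intersection}\label{sec:inter}

Let $J_\phi\in\cK\cap\cA$. Then $(g,I)$ is K\"ahler-Einstein with $W^-=0$, so it
has constant holomorphic sectional curvature. Being complete and simply
connected, it admits a holomorphic isometry $F$ onto $(B^4,g_0,I_0)$. We check
that $F$ extends to the boundary.

For $r\ge1$, the image under $F$ of the unitary frame $(a^{-1}e_i)$ is a unitary
frame of $\bC H^2$. It lifts to a map $P(r,x)\in SU_{1,2}$ whose first column
gives homogeneous coordinates for $F$. The form $P^{-1}dP$ consists of the
coframe and the connection form of $g$. We normalise $F$ so that, at one point,
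$P$ takes the same value as for $\phi=0$ and $F=\mathrm{id}$. By interior
elliptic estimates, $P(1,\cdot)$ is then close in $FS^\ell$ to its value for
$\phi=0$.

We have $P^{-1}\partial_rP=X_0+M(r)$, where $X_0$ is a constant matrix with
eigenvalues $1,0,-1$. The matrix $M$ is an analytic function of the components
of $(u,\nabla u)$ which vanishes on model jets. By \eqref{eq:jet} and
\eqref{eq:sup}, $\|M(r)\|_\ell\le Ce^{-\delta r}\|\phi\|_{FS^s}$. Now $Q=e^{-r}P$
satisfies
\[
Q(r)=Q(1)e^{(r-1)(X_0-1)}+\int_1^rQ(r')M(r')e^{(r-r')(X_0-1)}dr' ,
\]
and $e^{r(X_0-1)}$ converges as $r\to\infty$. By Gronwall's lemma and dominated
convergence, $Q(r)$ converges in the algebra $FS^\ell$, to a limit close to the
one for $\phi=0$. Therefore $1-|F|^2\simeq e^{-2r}$, and $F(r,\cdot)$ converges
in $FS^\ell$ to a map $f:S^3\to S^3$. This map is close to the identity, so it is
a diffeomorphism.

The vector $a^{-1}\bar Z$ kills the holomorphic functions $F_1,F_2$. It differs
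from $e^{-\phi}\bar Z$ by a vector of length $o(e^r)$, while
$|dF_i|_g\le C(1-|F|^2)^{1/2}=O(e^{-r})$. In the limit,
$(e^{-\phi}\bar Z)f_i=0$. As $e^{-\phi}\bar Z$ spans $T^{0,1}$ for $J_\phi$, the
map $f$ is a contactomorphism and $J_\phi=f^*J_0$.

Conversely, suppose that $J_\phi=f^*J_0$ with $\phi$ small. Then $f$ is obtained
by integrating the flat Cartan connection of $J_\phi$ \cite{CM74}, which is close
to the standard one. After composition with an automorphism of $J_0$, it is
therefore $C^7$-close to the identity. Write $f^*\eta=e^{2\kappa}\eta$, where
$\eta$ is the standard contact form. Extend $f$ by
$(r,x)\mapsto(r-\kappa(x),f(x))$ for $r\ge2$, and interpolate with the identity
on $r\le1$. The pull-back of $g_0$ differs from $g_{E\phi}$ by a small multiple
of $e^{-r}$, with five derivatives. It is thus a filling of $J_\phi$, and it is
K\"ahler-Einstein and self-dual. This finishes the proof of the theorem.\qed

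\subsection{The tangent spaces}

The contact vector field with real Hamiltonian $k$ deforms $J_0$ by a fixed real
multiple of $i\bar Z^2k$ \cite{BE90}. So $\bG$ is the image of the infinitesimal
action of contactomorphisms, and we have also proved the following.

\begin{thm}\label{thm:tangent}
We have $T_{J_0}\cK=\bG\oplus\bV=\bar Z^2(FS^{s+2})$ and
$T_{J_0}\cA=\bG\oplus\bN$. Modulo infinitesimal contactomorphisms, the tangent
space to $\cA$ is the infinite dimensional space
\[
\bN=FS^s\cap\bigoplus_{q\ge0}(\cH_{0,q}\oplus\cH_{1,q}).
\]
\end{thm}

In \cite{Biq05} a representation is labelled by its central weight $K$ and its
highest $SU_2$-weight $L$. The deformation $\phi\in\cH_{p,q}$ has $L=p+q$ and
$|K|=|q-p+4|$. So $\bN$ is given by $|K|=L+2$ or $L+4$, which is the condition
found there.

\end{document}
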